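\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}

\newcommand{\dd}{\text{d}}
\newcommand{\kb}{k_\text{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\kmin}{\kappa_\text{min}}
\newcommand{\He}{\text{He}}
\newcommand{\Eq}[1]{Eq.~(\ref{eqn:#1})}

\begin{document}
\title{Heat flow in a guided gas at arbitrary radial hydrodynamicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the axial heat conduction of a classical gas in a power-law guide, using the linearized Boltzmann equation with the full s-wave collision operator. The ratio $\epsilon$ of collision rate to radial trap frequency is arbitrary. We prove that the conduction increases with $\epsilon$, so the fivefold enhancement known from the hydrodynamic-collisionless regime is a minimum. The heat conduction coefficient, about 1.17 in a homogeneous gas, exceeds $5.909+0.0246\,\epsilon^2$ in a harmonic guide and $44.3+0.0738\,\epsilon^2$ in a linear guide. The quadratic term is due to a counterflow between the core and the edge of the cloud. We obtain its exact coefficient and the exact order of the remainder. We also show that the equation used to analyze the thermal dipole mode omits a term of leading order. Restoring it moves the measured coefficient from $6.4\pm0.4$ to $5.8\pm0.4$.
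\end{abstract}

\maketitle

Cold atomic gases allow transport theory to be tested with a precisely known cross section. The trap, however, changes the problem. The heat conductivity of a homogeneous dilute gas is independent of density, so its integral over the cross section of a trapped cloud diverges. Hydrodynamic treatments of damping therefore need a cutoff where the cloud becomes collisionless \cite{KPS}. A calculation without a cutoff has to treat the dense core and the dilute edge together.

Meppelink and coworkers measured the heat conduction of a sodium cloud that was hydrodynamic along its axis and collisionless across it \cite{Meppelink}. They found a dimensionless coefficient $\kappa_0=6.4\pm0.4$, five times the Chapman-Enskog value $75/64$. They attributed this to the density of states and to atoms orbiting the core. They also announced a theoretical value of 5.98 for this regime, and an enhancement of up to two orders of magnitude in a linear guide. We know of no published derivation of these values, and of no calculation at finite radial collision rate.

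On the theoretical side, the closest work is that of Goulko, Chevy and Lobo on spin transport in a harmonic guide \cite{Goulko}. They gave a variational bound in the radially collisionless limit and found a logarithmic enhancement in the opposite limit. Heat behaves differently, because collisions damp a spin current but conserve a mass current. One-dimensional hydrodynamics for such clouds is discussed in Ref.~\cite{Bertaina}, where viscosity is taken to make the axial flow uniform across the cloud. We will see that the small remaining shear can carry most of the heat.

The dependence on collision rate also matters in practice. Evaporative cooling of a guided beam \cite{Lahaye} needs many collisions, and it is opposed by heat flowing along the beam. One might hope that a denser beam loses the enhancement together with its collisionless orbits.

In this Letter we show that the opposite happens. Let the radial potential be proportional to $r^\alpha$ with $\alpha\ge1$, and let $\epsilon$ be the collision rate on the axis divided by the radial frequency. We prove that for every $\epsilon>0$
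\begin{equation}
\kappa_0(\epsilon)=\kmin+A\epsilon^2+R(\epsilon).
\label{eqn:main}
\end{equation}
Here $\kmin$ is the finite value in the hydrodynamic-collisionless limit $\epsilon\to0$, and $A$ is given exactly by \Eq{A}. The remainder $R$ vanishes as $\epsilon\to0$ and is an increasing, concave function of $\epsilon^2$. For large $\epsilon$ it obeys
\begin{equation}
c\,(\ln\epsilon)^{2+2/\alpha}\le R(\epsilon)\le C\,(\ln\epsilon)^{2+2/\alpha}.
\label{eqn:R}
\end{equation}
Throughout, $c$ and $C$ denote positive constants that depend only on $\alpha$ and may change from line to line. For the two guides of practical interest we find, at every $\epsilon$,
\begin{equation}
\begin{aligned}
\kappa_0&>5.909+0.0246\,\epsilon^2 &&\text{(harmonic)},\\
\kappa_0&>44.3+0.0738\,\epsilon^2 &&\text{(linear)}.
\end{aligned}
\label{eqn:numbers}
\end{equation}
We derive lower bounds first, then the matching upper bounds, and finally compare with the experiment.

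We consider a classical gas with a constant, isotropic cross section $\sigma$. We set $m=\kb=T=1$ and choose the unit of length such that the potential is $U=r^\alpha/\alpha$. The resulting unit of frequency is $\omega_\text{rad}$ for a harmonic guide and defines the radial frequency otherwise. The density is $n_0\rho$ with $\rho=\text{e}^{-U}$, the effective surface is $\Sigma=\int\rho\,\dd^2r$, and $\epsilon=4n_0\sigma/\sqrt\pi$. As in Ref.~\cite{Meppelink}, the heat current through the whole guide is $-\kappa\,\dd T/\dd z$ with
\begin{equation}
\kappa=\kappa_0\sqrt\pi\,\Sigma/\sigma .
\label{eqn:kappa}
\end{equation}
The velocity has radial, tangential and axial components $v_r$, $v_t$ and $w$. We write $K=v^2/2$ for the kinetic energy, $H=K+U$ for the total energy, $E=H-w^2/2$ for the transverse energy and $L=rv_t$ for the angular momentum. Brackets $\av{\cdot}$ denote the Maxwellian average at fixed position, and $(\phi,\psi)=\Sigma^{-1}\int\rho\av{\phi\psi}\dd^2r$.

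In a steady state the pressure integrated over the cross section is independent of $z$. The local equilibrium distribution is then $f_0\propto T^{-c_p}\text{e}^{-H/T}$ with $c_p=5/2+2/\alpha$. Inserting $f=f_0(1-\phi\,\dd T/\dd z)$ in the Boltzmann equation gives, to first order in the gradient,
\begin{equation}
(\cT+\epsilon\rho\cL)\phi=J,\qquad 4\kappa_0=\epsilon\,(J,\phi).
\label{eqn:boltzmann}
\end{equation}
Here $J=w(H-c_p)$ satisfies $(w,J)=0$, and the streaming operator $\cT=\vec v_\perp\cdot\nabla-\nabla U\cdot\partial_{\vec v}$ is antisymmetric.

The collision operator $\cL$ is that of hard spheres, normalized to unit mean collision rate. Write the velocities of a colliding pair as $\vec V\pm\vec h$ and put $S_\phi=\phi(\vec V+\vec h)+\phi(\vec V-\vec h)$. A collision randomizes the direction of $\vec h$, so
\begin{equation}
\av{\phi\cL\psi}=\tfrac12\,\text{E}\big[\text{Cov}(S_\phi,S_\psi)\big].
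\label{eqn:coll}
\end{equation}
The covariance is taken over that direction. In the average $\text{E}$ over collisions, the components of $\vec V$ are Gaussian with variance $1/2$, and independently $\text{E}[h^{2k}]=(k+1)!$.

We use the following known properties of $\cL$ \cite{Grad}. Among functions odd in $w$ its only zero mode is $w$. On the orthogonal complement $\av{\phi\cL\phi}\ge c\av{\phi^2}$, and for all functions $\av{\phi\cL\phi}\le C\av{(1+v)\phi^2}$. The reduced shear viscosity is \cite{Pekeris}
\begin{equation}
\eta_0=\av{wv_x\,\cL^{-1}wv_x}=1.0160\times\tfrac54 ,
\label{eqn:eta}
\end{equation}
where $5/4=1/\av{wv_x\cL\,wv_x}$ is the first Chapman-Enskog approximation.

All functions below are invariant under rotations about the axis, odd in $w$ and even in $v_t$. We call them even or odd according to their parity in $v_r$, which $\cL$ preserves and $\cT$ reverses. Since $J$ is even, the odd part of \Eq{boltzmann} gives $\phi_\text{odd}=-(\epsilon\rho\cL)^{-1}\cT\phi_\text{even}$. The function $\Phi=\epsilon\phi_\text{even}$ thus obeys $\rho\cL\Phi-\epsilon^{-2}\cT(\rho\cL)^{-1}\cT\Phi=J$. This is the Euler equation of
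\begin{equation}
4\kappa_0=\sup_{\Phi\text{ even}}\big[2(J,\Phi)-D(\Phi)-\epsilon^{-2}I(\cT\Phi)\big],
\label{eqn:sup}
\end{equation}
with the nonnegative forms
\begin{align*}
D(\Phi)&=\Sigma^{-1}\!\int\rho^2\av{\Phi\cL\Phi}\,\dd^2r,\\
I(\psi)&=\Sigma^{-1}\!\int\av{\psi\cL^{-1}\psi}\,\dd^2r .
\end{align*}
The supremum runs over Lipschitz functions of compact support, or equivalently over their completion $X$ in the norm $\|\Phi\|^2=D(\Phi)+I(\cT\Phi)$. We show below that it is finite. The Riesz theorem then gives a unique weak solution in $X$, which is what we mean by the solution of \Eq{boltzmann}. Our trial functions belong to $X$, as one sees by cutting them off at large $H$, an operation that commutes with $\cT$. Principles of this kind are known for electron kinetics \cite{Lucas} and for diffusion in a flow \cite{Fannjiang}.

A trial function that depends only on $H$, $L$ and $w$ has $\cT\Phi=0$. It gives the bound $\kappa_0\ge(J,\Phi)^2/[4D(\Phi)]$ for all $\epsilon$. The simplest choice is $\Phi=wH$, for which $(J,\Phi)=c_p$. Its part $wU$ is conserved in collisions. For the part $wK$, the direction-dependent term of $S$ is $2h_z\vec V\cdot\vec h$, with variance $(4h^4/15)(V^2+V_z^2/3)$. Equation~(\ref{eqn:coll}) then yields $\av{wK\cL\,wK}=4/3$. Since $\int\rho^2\dd^2r=2^{-2/\alpha}\Sigma$,
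\begin{equation}
\kappa_0\ge\frac{75}{64}\left(\frac{c_p}{5/2}\right)^{2}2^{2/\alpha}.
\label{eqn:first}
\end{equation}
The two enhancement factors are the squared ratio of heat capacities and the ratio of peak to mean density. In a harmonic guide they already amount to 3.92.

\begin{table}[t]
\caption{The symmetric matrix $210\av{e_i\cL e_j}$. The entries are exact. They follow from \Eq{coll} and the average of $n_x^{2a}n_y^{2b}n_z^{2d}$ over unit vectors, which is $(2a-1)!!\,(2b-1)!!\,(2d-1)!!/(2a+2b+2d+1)!!$.}
\label{table:matrix}
\begin{ruledtabular}
\begin{tabular}{lrrrrrr}
 & $e_1$ & $e_2$ & $e_3$ & $e_4$ & $e_5$ & $e_6$\\ \hline
$e_1=wK$ & 280 & 2100 & 336 & 2520 & 720 & 720\\
$e_2=wK^2$ & & 18830 & 2520 & 22596 & 6456 & 6456\\
$e_3=w^3$ & & & 1008 & 5940 & 540 & $-1080$\\
$e_4=w^3K$ & & & & 44091 & 5861 & $-3570$\\
$e_5=w^3v_t^2$ & & & & & 8248 & 7404\\
$e_6=wv_t^4$ & & & & & & 25472
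\end{tabular}
\end{ruledtabular}
\end{table}

To include the orbiting atoms pointed out in Ref.~\cite{Meppelink}, we take
\begin{equation*}
\Phi=w\,(x_1H+x_2H^2+x_3w^2H+x_4w^2L^2+x_5L^4).
\end{equation*}
At fixed $r$, and up to a multiple of $w$, this is a combination of the functions in Table~\ref{table:matrix} with coefficients
\begin{equation*}
(x_1+2Ux_2,\ x_2,\ Ux_3,\ x_3,\ r^2x_4,\ r^4x_5).
\end{equation*}
The overlap with $J$ follows from scaling: if $P$ scales as the $k$th power of the energy, then $(J,wP)=k\,(w,wP)$.

For $\alpha=2$ the five overlaps are $7/2$, $63/2$, 27, 18 and 96, and the mean of $r^{2k}$ with weight $\rho^2$ is $k!$. The choice $x=(200,10,-5,6,2)$ gives
\begin{equation*}
(J,\Phi)=1180,\qquad D(\Phi)=24\,740\,859/420,
\end{equation*}
so that $\kmin>5.909$. This lies 1.2\% below the value announced in Ref.~\cite{Meppelink}. For $\alpha=1$ the overlaps are $9/2$, $99/2$, 33, 72 and 2160, and the mean of $r^k$ is $(k+1)!/2^k$. The choice $x=(66,34,-10,7,1)$ gives
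\begin{equation*}
(J,\Phi)=4314,\qquad D(\Phi)=88\,101\,464/840,
\end{equation*}
so that $\kmin>44.3$.

A second class of trial functions describes an axial flow with a radial profile, $\Phi=\epsilon^2wu(r)$. Collisions conserve momentum, so now $D(\Phi)=0$. Using $\av{wJ}=U-2/\alpha$ and $\rho\,(U-2/\alpha)=-\nabla\cdot(\rho\vec r)/\alpha$, the functional in \Eq{sup} becomes
\begin{equation*}
\frac{\epsilon^2}{\Sigma}\int\Big[\frac2\alpha\,\rho\,\vec r\cdot\nabla u-\eta_0|\nabla u|^2\Big]\dd^2r .
\end{equation*}
It is largest for $\nabla u=\rho\vec r/(\alpha\eta_0)$. Hence $\kappa_0\ge A\epsilon^2$ with
\begin{equation}
A=\frac{\int\rho^2r^2\dd^2r}{4\alpha^2\eta_0\Sigma}
=\frac{\alpha^{2/\alpha-2}\,\Gamma(4/\alpha)}{2^{2+4/\alpha}\,\eta_0\,\Gamma(2/\alpha)} .
\label{eqn:A}
\end{equation}
This equals $1/(32\eta_0)$ for a harmonic guide and $3/(32\eta_0)$ for a linear one.

The mechanism is simple. The hot part of the cloud is wider, so its pressure is lower on the axis and higher at the edge. The core therefore flows toward the hot side, while the edge carries its larger potential energy toward the cold side. Viscosity limits this counterflow, and the quadratic law resembles that of Taylor dispersion \cite{Taylor}. For a harmonic guide with line density $n_1$ and viscosity $\eta$, the contribution to $\kappa$ is $\kb^2Tn_1^2/(16\pi\eta)$.

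We now turn to upper bounds. Suppose that
\begin{equation}
J=\psi+\cT\chi,\qquad\av{w\psi}=0\ \text{ at every }r,
\label{eqn:split}
\end{equation}
with $\psi$ even and $\chi$ odd. Then $(J,\Phi)=(\psi,\Phi)-(\chi,\cT\Phi)$, and completing both squares in \Eq{sup} gives
\begin{equation}
4\kappa_0\le I(\psi)+\epsilon^2D(\chi).
\label{eqn:inf}
\end{equation}
The difficulty is that $I$ contains no factor of the density, so $\psi$ has to decay at large $r$. We achieve this by moving the source along each orbit to where collisions are frequent.

The precise statement is as follows. Let $F$ be even, with $|F|\le C(1+H)^2$ and $(w,F)=0$, and let $F$ vanish for $U<\Lambda$, where $\Lambda\ge0$. Then there are an even $\psi$ and an odd $\chi$ such that
\begin{equation}
\begin{gathered}
F=\psi+\cT\chi,\qquad\av{w\psi}=0,\\
I(\psi)+D(\chi)\le C\text{e}^{-c\Lambda}.
\end{gathered}
\label{eqn:lemma}
\end{equation}

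To prove it, let a bar denote the time average over one radial period $\tau$. The virial theorem gives $\bar U=\beta E$ with $\beta=2/(2+\alpha)<1$, and Jensen's inequality gives $\bar\rho\ge\text{e}^{-\beta E}$. Put $\psi_1=\rho\bar F/\bar\rho$. Averaging over orbits preserves $(1,\cdot)$, and $\bar F=0$ for $E<\Lambda$. Therefore
\begin{equation*}
\int\av{\psi_1^2}\,\dd^2r=\Sigma\,(1,\bar F^2/\bar\rho)\le C\text{e}^{-c\Lambda},
\end{equation*}
because the Boltzmann factor $\text{e}^{-E}$ outweighs $\text{e}^{\beta E}$.

The difference $F-\psi_1$ averages to zero on each orbit. Its time integral $\chi_1$, taken from the inner turning point, is thus periodic and odd, and $\cT\chi_1=F-\psi_1$. Moreover $\chi_1=0$ for $E<\Lambda$, and $|\chi_1|\le2\tau\overline{|F|}$. At fixed $E$ the period is bounded between the radial and the circular orbit, so scaling gives $\tau\le CE^{1/\alpha-1/2}$. The transverse density of states is proportional to $E^{2/\alpha}$. It follows that $D(\chi_1)\le C\text{e}^{-c\Lambda}$.

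It remains to remove the local momentum $j(r)=\av{w\psi_1}$. The bound on $\bar\rho$ gives
\begin{equation*}
|j|\le C\!\int_{\max(U,\Lambda)}^\infty\!\!(1+E)^2\text{e}^{-(1-\beta)E}\dd E\le C\text{e}^{-c\max(U,\Lambda)}.
\end{equation*}
Since $\int\rho j\,\dd^2r=\Sigma\,(w,F)=0$, we can define
\begin{equation*}
a(r)=\frac1{r\rho}\int_0^r\rho j\,r'\dd r'=-\frac1{r\rho}\int_r^\infty\rho j\,r'\dd r' ,
\end{equation*}
which solves $a'+a/r-U'a=j$. We use the first form for $r\le1$. For $r\ge1$ we use the second, together with $\int_r^\infty\rho\,r'\dd r'\le Cr^{2-\alpha}\rho$. This shows that $a/r$ and $U'a$, and hence $a'$, obey the same bound as $j$.

The odd function $\chi_2=wv_ra$ has
\begin{equation*}
\cT\chi_2=w\,(v_r^2a'+v_t^2a/r-U'a),\qquad\av{w\cT\chi_2}=j .
\end{equation*}
Both $D(\chi_2)$ and $\int\av{(\cT\chi_2)^2}\dd^2r$ are at most $C\text{e}^{-c\Lambda}$. Now take $\psi=\psi_1-\cT\chi_2$ and $\chi=\chi_1+\chi_2$. Then $\av{w\psi}=0$, and the spectral gap of $\cL$ gives $I(\psi)\le C\int\av{\psi^2}\dd^2r$. This proves \Eq{lemma}. The case $F=J$, $\Lambda=0$ shows that $\kappa_0\le C(1+\epsilon^2)$, so the conduction is finite at every collision rate.

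For the sharp coefficient of $\epsilon^2$ we use the viscous solution in the core and apply \Eq{lemma} only at the edge. Let $\vec B=\cL^{-1}(w\vec v_\perp)/\eta_0$, so that $\av{wv_iB_j}=\delta_{ij}$. Both $v\vec B$ and the velocity gradient of $\vec B$ have a finite mean square \cite{regularity}. The function $\chi_0=-\vec r\cdot\vec B/\alpha$ has $D(\chi_0)=4A$, and
\begin{equation}
\begin{gathered}
J-\cT\chi_0=G_0+UG_1,\\
G_0=w(K-c_p)+\vec v_\perp\!\cdot\vec B/\alpha,\quad G_1=w-\partial B_r/\partial v_r .
\end{gathered}
\label{eqn:G}
\end{equation}
Here $\av{wG_0}=0$, and an integration by parts gives $\av{wG_1}=0$.

Let $\theta(U)$ equal 1 for $U\le\Lambda$, vanish for $U\ge\Lambda+1$ and be linear in between. Then $J-\cT(\theta\chi_0)=\psi_0+F$ with
\begin{align*}
\psi_0&=\theta\,(G_0+UG_1)+\theta'U\,(v_rB_r-w),\\
F&=(1-\theta)J+\theta'Uw .
\end{align*}
We have $\av{w\psi_0}=0$ and, for $\Lambda\ge1$,
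\begin{equation*}
I(\psi_0)\le C\!\int_{U<\Lambda+1}(1+U)^2\dd^2r\le C\Lambda^{2+2/\alpha}.
\end{equation*}
Since $(w,J)=0$ and $\cT w=0$, we also have $(w,F)=0$, so \Eq{lemma} applies to $F$. We insert the pair $\psi_0+\psi$ and $\theta\chi_0+\chi$ in \Eq{inf} and use $D(\theta\chi_0)\le4A$. The result is
\begin{equation*}
4\kappa_0\le C\Lambda^{2+2/\alpha}+\epsilon^2\big(\sqrt{4A}+C\text{e}^{-c\Lambda}\big)^2 .
\end{equation*}
Choosing $\Lambda=(2/c)\ln\epsilon$ gives, for large $\epsilon$,
\begin{equation}
\kappa_0\le A\epsilon^2+C(\ln\epsilon)^{2+2/\alpha}.
\label{eqn:upper}
\end{equation}

The power of the logarithm cannot be lowered. First, $G_1\ne0$. Otherwise $B_x=wv_x$ and $\eta_0=5/4$, contrary to \Eq{eta}. We can therefore fix a smooth, even function $g(v_r,v_t,w)$ of compact support with $\av{G_1g}>0$. Fix also a smooth bump $b\ge0$ supported in $[1/2,1]$, and take
\begin{equation*}
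\Phi=\epsilon^2wu+\Phi_1,\qquad\Phi_1=s\,\rho^{-1}b(U/\Lambda)\,g,
\end{equation*}
with the optimal profile $u$ and $s>0$. Because $\cT(wu)=-\rho\cL\chi_0$, the functional in \Eq{sup} equals
\begin{equation*}
4A\epsilon^2+2(G_0+UG_1,\Phi_1)-D(\Phi_1)-\epsilon^{-2}I(\cT\Phi_1).
\end{equation*}
For large $\Lambda$ the second term is at least $cs\Lambda^{1+2/\alpha}$, while $D(\Phi_1)\le Cs^2\Lambda^{2/\alpha}$ and $I(\cT\Phi_1)\le Cs^2\Lambda^C\text{e}^{2\Lambda}$. We now take $\Lambda=\frac12\ln\epsilon$ and let $s$ be a small fixed multiple of $\Lambda$. The last term then tends to zero, and
\begin{equation}
\kappa_0\ge A\epsilon^2+c(\ln\epsilon)^{2+2/\alpha}.
\label{eqn:lower}
\end{equation}

The two limits are joined by a spectral representation, of the type used by Avellaneda and Majda for diffusion in a flow \cite{Avellaneda}. Since \Eq{sup} is finite, $(J,\cdot)$ is represented by a vector in $X$. The form $D$ is represented by a self-adjoint operator on $X$ with spectrum in $[0,1]$, and $I(\cT\cdot)$ by one minus that operator. With $4\mu$ the spectral measure of the vector, \Eq{sup} becomes
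\begin{equation}
\kappa_0(\epsilon)=\int_{[0,1]}\frac{\epsilon^2\,\dd\mu(\lambda)}{\lambda\epsilon^2+1-\lambda},
\end{equation}
where $\mu$ is finite, positive and independent of $\epsilon$.

By dominated convergence, the weight of $\mu$ at $\lambda=1$ is the limit $\kmin$ of $\kappa_0$ for $\epsilon\to0$. The weight at $\lambda=0$ is the limit of $\kappa_0/\epsilon^2$ for $\epsilon\to\infty$, which is $A$ by Eqs.~(\ref{eqn:upper}) and (\ref{eqn:lower}). The open interval contributes $R$. There the integrand vanishes at $\epsilon=0$ and is increasing and concave in $\epsilon^2$. This completes the proof of Eqs.~(\ref{eqn:main})--(\ref{eqn:numbers}).

To compare with the experiment we have to relate $\kappa_0$ to the damping rate $\Gamma_\text{d}$ of the thermal dipole mode in a harmonic trap. Like Ref.~\cite{Meppelink}, we use one-dimensional hydrodynamics to leading order in $1/\bar\gamma$. Here $\bar\gamma=\sqrt{2/\pi}\,n_0\sigma/\omega_\text{ax}$ is the mean collision rate in units of the axial frequency, with $n_0$ the peak density. That work used the diffusion equation $c_pn_1\partial_tT=\partial_z(\kappa\,\partial_zT)$ with $c_p=7/2$, which assumes that each element of gas stays at constant pressure. In an axial trap a heated element moves through the pressure profile, and the resulting work is of the same order as the terms kept.

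We measure time in units of $1/\omega_\text{ax}$ and $z$ in units of the rms length of the cloud, so that $n_1\propto\text{e}^{-z^2/2}$. Let $\xi$ be the displacement of the gas and $\Theta=\delta T/T$. Continuity gives $\delta n_1/n_1=z\xi-\xi'$. The line pressure is $n_1T$, and the internal energy per atom, including the radial potential, is $5T/2$. For constant $\kappa_0$ the momentum and energy balances are
\begin{align}
\ddot\xi&=\xi''-z\xi'-\xi+z\Theta-\Theta',\label{eqn:mom}\\
\tfrac52\dot\Theta+\dot\xi'&=(\sqrt2\,\kappa_0/\bar\gamma)\,\text{e}^{z^2/2}\,\Theta''.\label{eqn:energy}
\end{align}
Without conduction they reproduce the known frequencies $1$, $\sqrt{12/5}$ and $\sqrt{19/5}$ \cite{Meppelink}.

The thermal mode decays at a rate of order $1/\bar\gamma$. Inertia and the omitted viscous force are then of relative order $\bar\gamma^{-2}$, so we set $\ddot\xi=0$. For a Hermite polynomial $\Theta=\He_k$, \Eq{mom} gives $\xi=\He_{k+1}/(k+2)$. The left side of \Eq{energy} therefore contains the heat capacity
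\begin{equation}
c_k=\frac72-\frac1{k+2}.
\end{equation}
For uniform heating $c_0=3$, as it must be in a harmonic trap. The dipole mode is dominated by $c_1=19/6$, and the value $7/2$ is reached only at short wavelengths.

The Rayleigh quotient for the slowest odd mode gives $\Gamma_\text{d}/\omega_\text{ax}=\sqrt2\,\kappa_0/(\zeta\bar\gamma)$, where
\begin{equation*}
\zeta=\max_{\Theta\text{ odd}}\frac{\sum_{k\text{ odd}}c_k\big(\int q_k\Theta'\dd z\big)^2}{\int\Theta'^2\dd z},\quad
q_k=\frac{\He_{k-1}\,\text{e}^{-z^2/2}}{(2\pi)^{1/4}\sqrt{k!}} .
\end{equation*}
Thus $\zeta$ is the largest eigenvalue of the matrix $\sqrt{c_kc_l}\,Q_{kl}$, with $Q_{kl}=\int q_kq_l\,\dd z$ and $k,l$ odd. Setting every $c_k$ to $7/2$ and using the largest eigenvalue $1/1.342$ of $Q$ \cite{Goulko} returns the relation $\Gamma_\text{d}/\omega_\text{ax}=0.542\,\kappa_0/\bar\gamma$ of Ref.~\cite{Meppelink}.

The correct $\zeta$ can be enclosed analytically. We have $Q_{11}=1/\sqrt2$, and completeness of the Hermite polynomials gives
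\begin{align*}
\sum_kQ_{1k}^2&=\int\text{e}^{-z^2/2}\Big(\int_0^zq_1\Big)^2\dd z=\frac\pi6,\\
\sum_{k,l}Q_{kl}^2&=\int_0^\infty\!\!\!\int_0^\infty\!\min(x,y)^2\text{e}^{-(x^2+y^2)/2}\dd x\,\dd y=\frac\pi2-1 .
\end{align*}
Restricted to indices $\ge3$, both sums equal $\delta=\pi/6-1/2$. For these indices $33/10\le c_k<7/2$.

The first diagonal element of our matrix is $c_1/\sqrt2$. The rest of its first row has a squared norm $p^2$ between $3.3\,c_1\delta$ and $3.5\,c_1\delta$. The remaining block is nonnegative, with norm at most $3.5\sqrt\delta$. Hence $\zeta$ lies between the largest eigenvalues of
\begin{equation*}
\begin{pmatrix}c_1/\sqrt2&p\\p&0\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}c_1/\sqrt2&p\\p&3.5\sqrt\delta\end{pmatrix}.
\end{equation*}
This gives $2.344<\zeta<2.382$, or
\begin{equation}
0.593\,\kappa_0/\bar\gamma<\Gamma_\text{d}/\omega_\text{ax}<0.604\,\kappa_0/\bar\gamma .
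\label{eqn:damping}
\end{equation}

The fit in Ref.~\cite{Meppelink} corresponds to $\bar\gamma\Gamma_\text{d}/\omega_\text{ax}=3.47\pm0.22$. With \Eq{damping} it yields $\kappa_0=5.8\pm0.4$, which agrees with our lower bound of 5.909 within the error. A value near the minimum is expected, since $\epsilon\lesssim0.4$ in that experiment. We have only rescaled the published fit. Corrections from finite $\bar\gamma$ and from Bose statistics are left out, as they were in the original analysis.

In conclusion, we have shown that the heat conduction of a guided classical gas is smallest in the hydrodynamic-collisionless regime and grows without limit with the collision rate. The growth is quadratic, with a coefficient fixed exactly by the shear viscosity. In a harmonic guide the enhancement over the Chapman-Enskog value always exceeds 5, and it exceeds 10 for $\epsilon\ge16$. In a linear guide it always exceeds 37. The minimum itself is bounded numerically only from below, since we have not evaluated the constants in the upper bounds. For a guided beam with a weak temperature gradient, raising the density at fixed temperature and confinement can only increase the heat flow.

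\begin{thebibliography}{99}
\bibitem{regularity} Let $M$ be the Maxwellian. Then $M^{1/2}\cL M^{-1/2}=\nu-\mathcal K$, where $\nu$ is smooth, comparable to $1+v$ and has a bounded gradient, and $\mathcal K$ is bounded \cite{Grad}. With $d=|\vec v-\vec v'|$, the kernel of $\mathcal K$ is a linear combination of $d^{-1}\exp[-d^2/8-(v^2-v'^2)^2/(8d^2)]$ and $d\exp[-(v^2+v'^2)/4]$. The square-integrable function $y=M^{1/2}B_x$ obeys $\nu y=\mathcal Ky+M^{1/2}wv_x/\eta_0$, so $\nu y$ is square integrable. The $\vec v$ gradient of the kernel is at most $C(1+v')\,d^{-2}\text{e}^{-d^2/16}$, so Young's inequality gives $\|\partial_{\vec v}\mathcal Ky\|_2\le C\|\nu y\|_2$. Hence $\partial_{\vec v}y$ is square integrable, and so is $M^{1/2}\partial_{\vec v}B_x=\partial_{\vec v}y+\vec vy/2$.
\end{thebibliography}

\end{document}
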